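\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathfrak C}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{The Borel Complexity of Isomorphism for\\ Weakly Quasi-O-Minimal Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rast and Sahota showed that isomorphism of countable models of an o-minimal theory is smooth, Borel equivalent to $F_2$, or Borel complete. We prove this trichotomy for every weakly quasi-o-minimal theory whose definable equivalence relations on 1-types need at most one parameter, and we determine which case occurs. This covers the o-minimal theories and all weakly quasi-o-minimal theories of arity at most three.

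Both bounds are optimal. With two parameters, and in arity four, there are small weakly o-minimal theories whose isomorphism relations are Borel but reduce to no prescribed level of the Friedman--Stanley tower.
\end{abstract}

\section{Introduction}

Mayer \cite{May} settled Vaught's conjecture for o-minimal theories by asking whether there is a nonsimple type, that is, a 1-type some of whose realizations define a further one. Rast and Sahota \cite{RS} showed that the same question governs the Borel complexity of $(\Mod(T),\cong)$. With a nonsimple type, $T$ is Borel complete. Without one, isomorphism is smooth if $S_1(T)$ is countable and Borel equivalent to $F_2$ otherwise.

We ask how far this trichotomy extends. A theory of linearly ordered structures is \emph{weakly o-minimal} if, in every model, each definable set of elements is a finite union of convex sets. It is \emph{weakly quasi-o-minimal} if each such set is a Boolean combination of convex sets and $\emptyset$-definable sets. In these theories a 1-type can carry nontrivial definable equivalence relations, and we count the parameters that they need:
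\begin{itemize}
\item[$(R_k)$] For every $A$ and $p\in S_1(A)$, each relatively $A$-definable equivalence relation on the realizations of $p$ is relatively definable over at most $k$ elements of $A$.
\end{itemize}
Condition $(R_0)$ is condition (R) of Moconja and Tanovi\'c, and holds in o-minimal theories \cite[Proposition~4.1]{MT2}. Call $T$ \emph{$k$-ary} if the type of a tuple is determined by the types of its subtuples of length at most $k$. For $k\ge2$, a $k$-ary weakly quasi-o-minimal theory satisfies $(R_{k-2})$ (Lemma~\ref{classes}). The step from $(R_0)$ to $(R_1)$ admits trees. Among the leaves of a dense ordered tree, ``branching off from $a$ at the same node'' needs the parameter $a$.

Our replacement for a nonsimple type is the following. A type $t\in S_1(B)$ is \emph{inner} if its restriction to $\emptyset$ has a realization below, and a realization above, all realizations of $t$. A \emph{gap} is a nonisolated inner type over a finite set.

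\begin{thm}\label{main}
Let $T$ be a complete weakly quasi-o-minimal theory in a countable language.
\begin{enumerate}
\item If $T$ has no gaps and $S_1(T)$ is countable, then $(\Mod(T),\cong)$ is smooth.
\item If $T$ has no gaps and $S_1(T)$ is uncountable, then $(\Mod(T),\cong)$ is Borel equivalent to $F_2$.
\item If $T$ has a gap and satisfies $(R_1)$, then $T$ is Borel complete.
\end{enumerate}
\end{thm}

An o-minimal theory has a gap exactly when it has a nonsimple type, so this contains the theorem of \cite{RS}. One would like the trichotomy for all weakly o-minimal theories. It fails at the very next level, even among Borel isomorphism relations.

\begin{thm}\label{sharp}
For each $\delta<\omega_1$ there is a small, $4$-ary, weakly o-minimal theory whose isomorphism relation is Borel and is not Borel reducible to $F_\delta$. Hence weakly o-minimal theories satisfying $(R_2)$ realize uncountably many degrees of Borel isomorphism relations.
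\end{thm}

Apart from \cite{RS}, the closest earlier result on Borel complexity is Rast's trichotomy for coloured linear orders \cite{Rast}. Their theories are binary and weakly quasi-o-minimal, so Theorem~\ref{main} applies to them. Work on larger classes has concentrated on counting models. Moconja and Tanovi\'c proved Vaught's conjecture for binary weakly quasi-o-minimal theories \cite{MT0}. They then proved Martin's conjecture under $(R_0)$ and under almost $\aleph_0$-categoricity \cite{MT1,MT2}; the latter result is the nearest relative of Section~\ref{tame}.

The basic theory of types in Section~\ref{background} is essentially theirs \cite{MT0,MTw}, and we include proofs for convenience. The use of ladders, and of linear orders that can be recovered from a fragment, comes from \cite{RS}. Our counterexamples are built from ordered ultrametric spaces, like the examples of Herwig, Macpherson, Martin, Nurtazin and Truss \cite{HMMNT}.

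\section{Background and Proof Outline}\label{background}

Throughout, $T$ is complete, countable and weakly quasi-o-minimal, with an infinite monster model $\C$. Parameter sets are small. We identify a type over a small set with its set of realizations.

\subsection{Types and Their Ends}

Given $q\in S_1(\emptyset)$ and $\phi(x,\bar y)$, compactness gives $\theta\in q$ and a bound on the number of convex components of the sets $\phi(x,\bar b)$ within $\theta$. These components are $\bar b$-definable. It follows that $T$ has NIP, and that:
\begin{itemize}
\item[$(*)$] Two realizations of $q$ with different types over $B$ are separated by a $B$-definable initial segment of $\C$.
\end{itemize}
In particular each $t\in S_1(B)$ is convex within its restriction to $\emptyset$.

A \emph{tail} of $t$ is a nonempty initial or final segment of $t$. The formulas true on some nonempty final segment of $t$ form a $B$-invariant global type $t_r$, and dually we have $t_l$. These are the \emph{ends} of $t$, and they are its only $B$-invariant global extensions. For $C\supseteq B$, the types $t_l|C$ and $t_r|C$ are tails of $t$. They coincide exactly when $t$ is \emph{complete over} $C$, that is, has a unique extension to $C$. An element $b$ \emph{cuts} $t$ if $t$ is not complete over $Bb$. Equivalently, $t$ and $\tp(b/B)$ are not weakly orthogonal.

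Two $B$-invariant types $\p,\q$ \emph{commute over $B$} if $x\models\p|B$ and $y\models\q|Bx$ imply $x\models\p|By$. This is symmetric, and its failure passes to larger sets. The types are \emph{orthogonal} if they commute over every such $B$.

\begin{lemma}\label{basic}
Let $\p,\q,\s$ be $B$-invariant global 1-types, and let $s,t\in S_1(B)$.
\begin{enumerate}
\item If $x\models\p|Bb$, then $\tp(b/Bx)$ is a tail of $\tp(b/B)$.
\item If $\q$ commutes over $B$ with neither $\p$ nor $\s$, then $\p$ and $\s$ do not commute over $B$.
\item If $s,t$ are not weakly orthogonal, each end of $s$ fails to commute over $B$ with some end of $t$.
\item $t_r$ is definable if and only if the downward closure $\hat t$ of $t$ is definable; dually for $t_l$.
\item If $\p$ is definable and $\q$ is not, then they are orthogonal.
\end{enumerate}
By (2) and (3), nonorthogonality and failure of weak orthogonality are both transitive.
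\end{lemma}
\begin{proof}
(1) As $x$ ranges over $\p|B$, the sets $\{b'\equiv_Bb:x\models\p|Bb'\}$ form a chain of conjugate convex sets. A subset of $\tp(b/B)$ that is strictly bounded on both sides has a disjoint conjugate.

(2) Take $x\models\p|B$, $y\models\q|Bx$ and $z\models\s|Bxy$. Then $y$ realizes $\q|Bx$ but not $\q|Bz$. If $x\models\p|Bz$, then symmetrically some point realizes $\q|Bz$ but not $\q|Bx$. But these tails are nested.

(3) Suppose an end $\s$ of $s$ commutes with both ends of $t$. If $x\models t$ and $y\models\s|Bx$, then $x$ realizes both $t_l|By$ and $t_r|By$. So $y$ does not cut $t$.

(4) We have $\hat t=\{c:(c\le x)\in t_r\}$. Conversely, with $\theta$ as above, $\phi(x,\bar b)\in t_r$ if and only if it holds on a nonempty final segment of $\theta\cap\hat t$.

(5) Suppose $\p$ and $\q=t_r$ do not commute over $B$. Take $x'\models t$, $y\models\p|Bx'$ and $x\models\q|By$. Some $By$-definable initial segment $S(y)$ contains $x'$ but not $x$. The initial segment $S^*=\{c:(c\in S(y))\in\p\}$ is $B$-definable and contains $t$. Since $\hat t$ is not definable, some $B$-definable initial segment $S'$ has $t\subseteq S'\subsetneq S^*$. Then $\p$ contains the formula $S'\subseteq S(y)$, contradicting $x\notin S(y)$.
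\end{proof}

Every nonempty $B$-definable set contains a cofinal type over $B$ and a coinitial one. By (4), it therefore has a $B$-definable global type at each of its ends.

\subsection{Equivalence Relations}

\begin{lemma}\label{classes}
Let $E$ be a relatively $A$-definable equivalence relation on $p\in S_1(A)$ with more than one class, and let $a\models p$.
\begin{enumerate}
\item The classes are convex, and there is no first or last class.
\item For $B\subseteq A$, $E$ is relatively $B$-definable if and only if the class $[a]$ is invariant over $Ba$. In that case $[a]$ is relatively $Ba$-definable in $\tp(a)$.
\item If $T$ is $k$-ary, $k\ge2$, then $E$ is relatively definable over at most $k-2$ elements of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Some point lies in the first convex component of its class, so every point does. If some point lay in the first or last class, all would.

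(2) By (1), $[a]$ is bounded within $p$, so it is relatively definable in $\tp(a)$. If a formula $F$ over $B$ defines $E$, then $[a]$ is the convex component of $a$ in $F(a,\C)\cap\tp(a)$. Conversely, a relatively definable set that is $Ba$-invariant is relatively $Ba$-definable.

(3) The last type over $Aa$ in $[a]$ and the first one in $p$ above $[a]$ differ over some $Ba$ with $|B|\le k-2$. An initial segment given by $(*)$ separates them, and it defines $E$ on increasing pairs.
\end{proof}

\begin{fact}[{\cite[Theorem 2(i)]{MTw}}]\label{monotone}
Let $p$ be a complete type over $A$, possibly of imaginaries, with a relatively $A$-definable linear order in which every relatively definable set has finitely many convex components. Let $g$ be a nonconstant relatively $A$-definable map from $p$ to an $A$-definable linear order. Then $p$ has a convex relatively $A$-definable equivalence relation, other than equality, on each class of which $g$ is constant or strictly monotone.
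\end{fact}

Let $\p$ be nonalgebraic and $B$-invariant, say the right end of $\p|B$. Write $a\ll_Bx$ if $(a,x)$ is a Morley sequence in $\p$ over $B$. All such pairs are conjugate, so $\ll_B$ is a dense partial order on $\p|B$. By Lemma~\ref{basic}(1), $a'\le a\ll_Bx\le x'$ implies $a'\ll_Bx'$. So if $a\ll_Bc$, every $b\models\p|B$ has $a\ll_Bb$ or $b\ll_Bc$. Thus incomparability is a convex equivalence relation $\sim_B$.

The sets $\{x:a\ll_Bx\}$ and $\{x:x\ll_Ba\}$ are complete types over $Ba$. Their ends facing $a$ are the \emph{upper} and \emph{lower borders} of $a$ over $B$. They are determined by the $\sim_B$-class of $a$. By density, the two members of a Morley pair in a border are $\ll_B$-comparable. If a border is definable, then $\sim_B$ is relatively definable, by Lemma~\ref{basic}(4).

\subsection{Borel Complexity}

$\Mod(T)$ is the space of models of $T$ with universe $\omega$. The Friedman--Stanley tower $(F_\delta)_{\delta<\omega_1}$ has $F_1$ equality of reals, $F_2$ equality of countable sets of reals, and so on. A relation is \emph{smooth} if it Borel reduces to $F_1$. A theory is \emph{Borel complete} if every isomorphism relation on countable structures Borel reduces to its own. We use these results.
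\begin{itemize}
\item Linear orders are Borel complete \cite{FS}.
\item If $T$ is not small, $F_2$ Borel reduces to $(\Mod(T),\cong)$ \cite[Theorem 1.3]{Mar}.
\item $(\Mod(T),\cong)$ is Borel if and only if the Scott ranks of countable models are bounded below $\omega_1$ \cite[Theorem 12.2.4]{Gao}. In that case it reduces to some $F_\delta$ \cite{HKL}.
\item The potential cardinality $\|\cdot\|$ of \cite{URL} is monotone under Borel reductions. Moreover $\|T\|$ is at least the number of models of $T$ up to back-and-forth equivalence, and $\|F_\delta\|\le\beth_{\delta+1}$.
\end{itemize}

\subsection{Proof Overview}

Without gaps, a model can omit a 1-type over a finite set only at an end of a type over $\emptyset$. Section~\ref{tame} shows that recording such omissions determines the model.

Section~\ref{wild} gives two ways to code a linear order in a model. The first uses the ladder of a suitable invariant type. We show that under $(R_1)$ such a type exists unless $T$ is ternary. In a ternary theory, cutting a type is always the work of a single element. This lets us omit a prescribed set of copies of a gap, and recover their order from the model without naming parameters.

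Section~\ref{examples} proves Theorem~\ref{sharp}.

\section{No Gaps}\label{tame}

\textbf{In this section $T$ has no gaps.} We do not assume $(R_1)$.

\begin{lemma}\label{finite}
Each $q\in S_1(\emptyset)$ has finitely many extensions to any finite set $B$. Hence $T$ is small if $S_1(T)$ is countable.
\end{lemma}
\begin{proof}
Assume $q$ is nonalgebraic, and take $u\models q_l|B$ and $v\models q_r|B$. The types over $Buv$ containing $q$ and $u\le x\le v$ form a compact set of inner, hence isolated, types. So there are finitely many.
\end{proof}

For o-minimal $T$, a nonsimple type violates this lemma and so yields a gap. If there is no nonsimple type, each new parameter defines at most one point in each type \cite[Sections 2.2 and 3.1]{RS}. Inner types over finite sets are then points or intervals, and there is no gap.

\subsection{Orbits in a Countable Model}

Fix a countable model $M$; all parameter sets in this subsection are finite subsets of $M$. A \emph{base end} is an end of a nonalgebraic type over $\emptyset$. A set $B$ \emph{closes} a base end $\p$ if $M$ omits $\p|B$, and $\p$ is \emph{closed} if some $B$ closes it. A type over $B$ is \emph{terminal} if it is $\p|B$ for a closed $\p$.

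Every 1-type over $B$ is isolated or the restriction of a base end. So nonterminal types are realized in $M$, and their extensions are nonterminal.

\begin{lemma}\label{terminal}
If $s,t\in S_1(B)$ are not weakly orthogonal and $s$ is terminal, then so is $t$.
\end{lemma}
\begin{proof}
Let $s=\p|B$, and let $C\supseteq B$ close $\p$. Some end $\q$ of $t$ does not commute with $\p$ over $B$. If $t$ is not terminal, $M$ contains a Morley pair $c_1,c_2$ in $\q$ over $C$. Choose $y_0,y_1,y_2\in\C$ so that each member of $y_0,c_1,y_1,c_2,y_2$ realizes $\p$ or $\q$, alternately, over $C$ and its predecessors. Then $y_1$ lies between $y_0$ and $y_2$, and its type over $Cc_1c_2$ differs from both of theirs. That type is inner, hence realized in $M$. But it extends $\p|C$.
\end{proof}

Say $B$ \emph{controls} $\bar a\in M$ if it closes every closed end of $\tp(a)$, for each entry $a$. Then no entry has a terminal type over any $C\supseteq B$.

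\begin{lemma}\label{orbits}
If $B$ controls $\bar a$ and $\bar a\equiv_B\bar a'$ in $M$, an automorphism of $M$ over $B$ takes $\bar a$ to $\bar a'$. Consequently, the realizations in $M$ of a 1-type over $C$ form finitely many orbits over $C$.
\end{lemma}
\begin{proof}
We show that the maps $B\bar a\mapsto B\bar a'$ form a back-and-forth system. Let $d\in M$, and let $\p$ be a closed end of $\tp(d)$. Choose $b_1,\dots,b_n$, with $n$ least, such that $Bb_1\dots b_n$ closes $\p$. Each $b_k$ cuts the restriction of $\p$ to $B$ and the other $b_j$. By Lemma~\ref{terminal}, $s_k=\tp(b_k/Bb_{<k})$ is terminal.

Add the entries of $\bar a\bar a'$ to $Bb_{<k}$ one at a time. By Lemma~\ref{terminal} again, $s_k$ remains complete at each step. Induction on $k$ now gives $\bar a\equiv_{Bb_{\le k}}\bar a'$.

Treating both ends of $\tp(d)$, we obtain $B^+\supseteq B$ controlling $\bar ad$, with $\bar a\equiv_{B^+}\bar a'$. The type $\tp(d/B^+\bar a)$ is not terminal. So its conjugate over $B^+\bar a'$ is not terminal either, and is realized in $M$.

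For the last assertion, choose $B\supseteq C$ controlling a realization, and use Lemma~\ref{finite}.
\end{proof}

\subsection{The Complexity of Isomorphism Without Gaps}

For a finite tuple $\bar b\in M$, let $Z(\bar b)$ be the set of pairs $(k,\epsilon)$, with $\epsilon\in\{l,r\}$, such that $M$ omits $\tp(b_k)_\epsilon|\bar b$. Put
\[\mathrm{Inv}(M)=\{(\tp(\bar b),Z(\bar b)):\bar b\in M^{<\omega}\}.\]

\begin{lemma}
If $M,N$ are countable models with $\mathrm{Inv}(M)=\mathrm{Inv}(N)$, then $M\cong N$.
\end{lemma}
\begin{proof}
The models realize the same 1-types, and the same ends of these types are closed. List those ends as $\p_0,\p_1,\dots$. For $\bar c\in M$ and $\bar c'\in N$, write $\bar c\approx\bar c'$ if for every $n$ there are extensions $\bar c\bar d\equiv\bar c'\bar d'$ which close the $\p_k$, $k\le n$, in $M$ and $N$ respectively. By hypothesis $\emptyset\approx\emptyset$.

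Suppose $\bar c\approx\bar c'$ and $a\in M$. For large $n$ the type $\tp(a/\bar c\bar d)$ is not terminal, so its conjugate over $\bar c'\bar d'$ is realized by some $a'_n\in N$. By Lemma~\ref{orbits}, infinitely many $a'_n$ lie in one orbit over $\bar c'$. Any $a'$ in that orbit has $\bar ca\approx\bar c'a'$. So $\approx$ is a back-and-forth system.
\end{proof}

An enumeration of $\mathrm{Inv}(M)$ is a Borel function of $M$. Indeed, a realization $x$ of $q$ realizes $q_r|\bar b$ exactly when every $\bar b$-definable initial segment containing $x$ contains some $\theta\in q$. So isomorphism reduces to $F_2$.

If $S_1(T)$ is countable, then $T$ is small and $\mathrm{Inv}(M)$ is a subset of a fixed countable set, so isomorphism is smooth. Otherwise Marker's theorem gives the reverse reduction. This proves parts (1) and (2) of Theorem~\ref{main}.

\section{A Gap}\label{wild}

We now prove part (3). It follows from Lemmas~\ref{ladderBC}, \ref{reduction} and \ref{ternaryBC} below.

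\subsection{Linear Orders and Hulls}

Let $G=\mathrm{Aut}(\Q,<)$, and let $\eta$ be the order type of $\Q$. For a countable linear order $K$, let $L_K$ be the sum of $\omega$ copies of
\[\eta+5+\eta+\sum_{k\in K}(\eta+3+\eta)+\eta+7+\eta+9.\]
Identifying $\sum_{l\in L_K}(\eta+1+\eta)$ with $\Q\cap(-1,1)$, we regard $L_K$ as a discrete subset of that interval. This can be done in a Borel way. If $K\cong K'$, then some $g\in G$ takes $L_K$ to $L_{K'}$.

An order is \emph{assembled from} $L$ if it is a finite sum in which each summand is finite or, up to reversal, is $J$ or $J\times2$ for a convex $J\subseteq L$. Here $J\times 2$ is $J$ with every point doubled.

\begin{lemma}\label{coding}
Suppose $O$ is assembled from $L_K$ with $L_K$ or $L_K\times2$ as a summand, and is also assembled from $L_{K'}$. Then $K\cong K'$.
\end{lemma}
\begin{proof}
A \emph{block} is a maximal finite convex set, and its \emph{weight} is the odd part of its size. A \emph{window} is a pair of blocks of weights $5$ and $7$, with no block of weight $5$, $7$ or $9$ between them. Its \emph{content} is the set of blocks of weight $3$ between them, ordered from the $5$ towards the $7$. Only finitely many windows are affected by the ends of the summands. So $O$ has infinitely many windows, and all but finitely many have content $K$. Likewise all but finitely many have content $K'$.
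\end{proof}

When $G$ acts on a set, a finite $F\subseteq\Q$ \emph{supports} an element if the pointwise stabilizer of $F$ fixes it.

\begin{lemma}\label{hull}
Let $I$ be the set of entries of a $\Q$-indexed indiscernible sequence of countable tuples, with its natural $G$-action. Let $h$ be a 1-type over a finite tuple. Let $\mathcal S$ be a class of invariant global 1-types which contains the definable ones and is preserved by all automorphisms of $\C$ extending the action. Then the action extends to an action by automorphisms on a countable model $M^*\supseteq I$ such that:
\begin{enumerate}
\item Every element has a support. For $L\subseteq\Q$, those with a support in $L$ form a model $M[L]\preceq M^*$.
\item $M[L]$ realizes each conjugate of $h$ over a tuple of $M[L]$ that has an end in $\mathcal S$.
\item If both ends of $t\in S_1(I)$ are orthogonal to all members of $\mathcal S$, then $t$ is complete over $M^*$.
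\end{enumerate}
\end{lemma}
\begin{proof}
Start with $W_0=I$. To each finite tuple $\bar b\in W_n$ assign a countable list of $\bar b$-invariant types $\q_{\bar b,m}\in\mathcal S$. The list has a definable type in each consistent formula over $\bar b$, chosen in a way that depends only on $\tp(\bar b)$. It also has those ends of the conjugate of $h$ over $\bar b$, if there is one, that lie in $\mathcal S$.

Order the pairs $\xi=(\bar b,m)$ by length and then lexicographically, using the order of $\C$. This order is $G$-invariant. By compactness choose
\[w_\xi\models\q_\xi\,|\,W_n\cup\{w_\zeta:\zeta<\xi\}\]
for all $\xi$, and adjoin these to form $W_{n+1}$. The conditions determine the type of $(w_\xi)$ over $W_n$. So $gw_\xi=w_{g\xi}$ extends the action by elementary maps.

Let $M^*=\bigcup_nW_n$. A support of $\bar b$ supports $w_{\bar b,m}$, which gives (1) and (2). For (3), add finitely many $w_\xi$ in increasing order, and apply Lemma~\ref{basic}(3) at each step.
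\end{proof}

\subsection{A Ladder Type}

\begin{definition}
A nonalgebraic type $\p$, invariant over a finite set $A$, is a \emph{ladder type} over $A$ if every $\ll_A$-increasing sequence is a Morley sequence over $A$, and neither border over $A$ of a realization of $\p|A$ is definable.
\end{definition}

The first condition is triviality in the sense of \cite{MT1}. It plays the part that faithfulness plays in \cite{RS}.

\begin{lemma}\label{ladderBC}
If $T$ has a ladder type, then $T$ is Borel complete.
\end{lemma}
\begin{proof}
Say $\p$ is the right end of $\p|A$. Choose $a_i\ll_Ae_i\ll_Aa_j$ for $i<j$ in $\Q$, and let $I$ be the set of entries of $(Aa_ie_i)_{i\in\Q}$. The set $h_i=\{x:a_i\ll_Ax\ll_Ae_i\}$ is a type over $Aa_ie_i$ and is complete over $I$. Its ends are borders, so they are not definable.

For $i\ne j$, each end $\q$ of $h_i$ is orthogonal to each end $\q'$ of $h_j$. To see this, choose $x_n\models\q$ and $y_n\models\q'$ over any given parameters and all earlier choices. Choose $x_n$ first for even $n$, and $y_n$ first for odd $n$. All these points are $\ll_A$-comparable, so $(x_ny_n)_n$ is $A$-indiscernible. A formula witnessing noncommutation would alternate along it, contrary to NIP. In particular, if $a\ll_Aa'$, then the upper borders of $a$ and $a'$ are orthogonal.

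Apply Lemma~\ref{hull} with $h=h_0$, taking for $\mathcal S$ the types orthogonal to both ends of every $h_i$. Lemma~\ref{basic}(5) permits this. For a model $M$, let $H(M)$ be the set of nonorthogonality classes of the ends of those conjugates of $h$, over tuples of $M$, that $M$ omits.

We claim that $H(M[L])$ consists of the classes of the ends of the $h_i$ with $i\in L$. These types are omitted, by Lemma~\ref{hull}(3). Conversely, an end of an omitted conjugate $h'$ is not in $\mathcal S$, so it is nonorthogonal to an end of some $h_i$. This $i$ is unique. It therefore belongs to every support of the parameters of $h'$, and so to $L$.

For $A'\equiv A$ in $M$, let $\p'$ be the corresponding conjugate of $\p$. Let $O(M,A')$ be the ordered set of $\sim_{A'}$-classes of those $a\models\p'|A'$ in $\C$ whose upper border has its class in $H(M)$. An isomorphism $\sigma:M\to M'$ extends to $\C$, so $O(M,A')\cong O(M',\sigma A')$.

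The order $O(M[L],A')$ is assembled from $L$. Indeed, each end of each $h_i$ accounts for at most one class. This gives a partial map from $\Q\times\{l,r\}$ to classes, and $O(M[L],A')$ is the image of $L\times\{l,r\}$. The domain of the map and the preorder it induces are invariant under the stabilizer of a support of $A'$. That group has finitely many orbits on $\Q\times\{l,r\}$. Each is a point or a copy of an open interval $J$, and on each the map is undefined, constant or strictly monotone. The comparison between points of two orbits is constant unless the orbits lie over the same $J$. In that case it depends only on the order of the two indices. If it is then not constant, the two orbits together give a copy of $J$ or $J\times2$, possibly reversed.

For $A'=A$ the support is empty, and $(i,l)$ maps to the class of $a_i$. So $L$ or $L\times2$ is a summand of $O(M[L],A)$. By Lemma~\ref{coding}, $M[L_K]\cong M[L_{K'}]$ implies $K\cong K'$. The action of $G$ gives the converse. Finally, $K\mapsto M[L_K]$ is a Borel map into the submodels of one countable model.
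\end{proof}

\subsection{Reduction to Ternary Theories}

Let $\p$ be invariant over $B_0$, with Morley sequence $(a_n)$, and put $B_n=B_0a_{<n}$. Suppose that
\begin{equation}\label{step}
\p|B_nx\vdash\p|B_nax\qquad\text{whenever }n\ge1\text{ and }a\ll_{B_n}x.
\end{equation}
Then a $\ll_{B_n}$-increasing sequence remains increasing when its first term is moved into the base. By induction, every $\ll_{B_1}$-increasing sequence is Morley over $B_1$.

\begin{lemma}\label{definable}
Suppose $T$ has no ladder type, and $\p$ is nonalgebraic and definable over the finite set $B_0$. Then for some $n$, one of the borders over $B_n$ is definable.
\end{lemma}
\begin{proof}
Suppose not. If $n\ge1$ and $a\ll_{B_n}x$, the ends of $\tp(a/B_nx)$ are a border of $a_{n-1}$ over $B_{n-1}$ and a border of $x$ over $B_n$. By Lemma~\ref{basic}(3) and (5), this type is weakly orthogonal to $\p|B_nx$. So \eqref{step} holds, and $\p$ is a ladder type over $B_1$.
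\end{proof}

A \emph{line} is the quotient $\bar X$ of a definable set $X\subseteq\C$ by a definable equivalence relation whose classes are convex in $X$.

\begin{lemma}\label{discrete}
Assume $(R_1)$. If some line has arbitrarily long finite intervals, then $T$ has a ladder type.
\end{lemma}
\begin{proof}
By compactness there is an infinite line $\bar X$, over a finite set $B_0$, in which every nonempty definable set has a first and a last element. Let $c_0>c_1>\cdots$ be its last elements, with representatives $x_k\in c_k$. Let $\p$ be the limit of the $x_k$ along a nonprincipal ultrafilter. By $(*)$, $\p$ is $B_0$-invariant, and it is the right end of $\p|B_0$. Members of a Morley pair lie in different classes. So by density of $\ll$ and Lemma~\ref{basic}(4), no border is definable. It remains to prove \eqref{step}.

Let $B=B_n$ with $n\ge1$, and let $a\ll_Bx$. Let $S(a,x)$ be a $Bax$-definable initial segment not in $\p$. We may assume that $S(u,v)$ is always an initial segment containing $v$. Let $f(u,v)$ be the last class meeting it. By $(*)$, it is enough to show that $f(a,x)$ is definable over $Bx$. That is, we show that $f(\cdot,x)$ is constant on $t=\tp(a/Bx)$.

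Take a Morley pair $u_1,u_2$ over $B$ and all the $x_k$. Since $f(u_1,x_k)\in\{c_0,\dots,c_k\}$, it equals $f(u_2,x_k)$. Hence $f(u_1,x)=f(u_2,x)$ whenever $(u_1,u_2,x)$ is Morley over $B$. Fix such $u_1,u_2$ for our $x$.

Suppose $f(\cdot,x)$ is not constant on $t$. By $(R_1)$ there is $z\in B\cup\{x\}$ such that each fibre $[u]$ is invariant over $uz$. If $z\in B$, then $u\ll_Bu'$ implies $[u]=[u']$. Any two points of $t$ have a common $\ll_B$-predecessor, so there is only one fibre. If $z=x$, then for each $u\in t$ the triple $(a_0,u,x)$ is Morley over $B_0$. So some automorphism $\tau_u$ over $x$ takes $u_1u_2$ to $a_0u$. Then $[u]=\tau_u[u_2]=\tau_u[u_1]$, which does not depend on $u$. Again there is only one fibre, a contradiction.
\end{proof}

\begin{lemma}\label{box}
Suppose $T$ satisfies $(R_1)$, has no ladder type, and is not ternary. Then there are infinite lines $\bar X,\bar Y$, each given its order or the reverse order, and a definable map from $\bar X\times\bar Y$ to initial segments of $\C$ that is strictly increasing in each variable.
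\end{lemma}
\begin{proof}
By $(*)$, some initial segment $\gamma$ has a minimal set of parameters with at least three elements, say $C\cup\{a,b,c\}$. For $u\in\{a,b,c\}$, regard $\gamma$ as a function of $u$ on its type over the other parameters. This function is not constant. Let $[u]$ be the fibre of $u$. By $(R_1)$, it is invariant over $uz_u$ for one other parameter $z_u$.

Put $C'=Cc$ and write $\gamma=f(a,b)$ over $C'$. Call $(a,b)$ \emph{free} if $[a]$ is invariant over $C'a$, and some automorphism over $C'b$ fixes the set $[b]$ and moves $[a]$. We first show that, after renaming, $(a,b)$ is free.

This is clear if $z_a\ne b$ and $z_b\ne a$. If no pair has that property, we may assume $z_b=a$, $z_a=c$ and $z_c=b$. For $x\equiv_ba$, let $[b]_x$ be the corresponding conjugate of $[b]$, and put $V=\{x:[b]_x=[b]\}$. If $x\in[a]$ and $y\in[b]$, then invariance of $[a]$ over $C'a$ gives $xy\equiv_{C'}ay$ and $f(x,y)=f(a,y)=\gamma$. So $[b]\subseteq[b]_x$, and by symmetry $x\in V$. If $(a,b)$ is not free, it follows that $V\cap\tp(a/C'b)=[a]$. Then $[a]$ is a convex component of $V$, and so is invariant over $ab$. We may therefore take $z_a=b$, and $(a,c)$ is free.

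Now let $(a,b)$ be free and put $r=\tp(a/C'b)$. The fibres in $r$ are densely ordered, and so are those in $\tp(b/C'a)$. Otherwise, by compactness, two consecutive fibres would remain consecutive in some line. Their conjugates would give long finite intervals, contrary to Lemma~\ref{discrete}.

For $x\in r$, define $[b]_x$ by conjugation over $C'b$. The set $\{x\in r:[b]_x=[b]\}$ is convex. Indeed, by compactness it is the union, over $\theta\in\tp(b)$, of the classes of $a$ under the relations ``the defining formulas agree on $\theta$''. By freeness, this set extends beyond $[a]$ on both sides.

Let $a^+$ be the global type of the points of $\tp(a)$ just above $[a]$, and define $b^+$ likewise. Choose $a'\models a^+$, $b'\models b^+$ and $a''\models a^+$ in turn, each over $C'ab$ and the previous choices. Then $[b]_x=[b]$ on $r\cap[a,a']$. By Fact~\ref{monotone}, applied to the set of fibres, $f(\cdot,b)$ is monotone on $r\cap[a,a']$. Likewise $f(a,\cdot)$ is monotone on $\tp(b)\cap[b,b']$.

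Some automorphism $\tau$ over $C'a$ moves $[b]$. It fixes $[a]$, and hence $a^+$. So $b$ and $\tau b$ have the same type over $C'a$ together with a realization of $a^+|C'ab\,\tau b$. Thus $\tp(b/C'aa')$ meets several fibres, and therefore contains $b'$. The automorphism given by freeness shows in the same way that $a''\equiv_{C'bb'}a$.

By convexity, for all $x\in\tp(a)\cap[a,a'']$ and $y\in\tp(b)\cap[b,b']$,
\[aa'y\equiv_{C'}aa'b\qquad\text{and}\qquad xbb'\equiv_{C'}abb'.\]
On this box, then, $f$ is monotone in each variable. Its direction and its fibres in either variable do not depend on the other variable, and there are infinitely many fibres. These properties extend to a definable box by compactness.
\end{proof}

\begin{lemma}\label{reduction}
If $T$ satisfies $(R_1)$, then $T$ is ternary or has a ladder type.
\end{lemma}
\begin{proof}
Suppose not, and take $f$ on $\bar X\times\bar Y$ as in Lemma~\ref{box}. Write $\prec$ for the orders on classes. We will build a family of ``balls'' in $X$ whose radii need two parameters.

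By Lemma~\ref{discrete}, the finite intervals in these lines have bounded size. Keeping one class from each block, we make both lines dense. We may also assume that $X\cap r$ is dense in $\bar X$ for some $r\in S_1(\emptyset)$. To arrange this, run through the formulas over $\emptyset$, adding each or its negation while retaining density in a smaller interval, and use compactness. Let everything be defined over a finite set $C$.

Call $y$ \emph{bad} for $x$ if some $x'\succ x$ has $f(x',y)\subseteq f(x,y')$ for all $y'\succ y$. Only finitely many classes are bad for $x$. Otherwise, by saturation, one $x'$ works on a definable set $Y_0$ with infinitely many classes. Take mutually indiscernible increasing sequences $(x_i)$ between $x$ and $x'$, and $(y_j)$ in $Y_0$. The definable set
\[\bigcup_{y\in Y_0}f(x_1,y)\setminus f(x_0,y)\]
contains each $f(x_1,y_j)\setminus f(x_0,y_j)$ and misses each $f(x_2,y_j)\setminus f(x_1,y_j)$. All these differences are conjugate, so they meet a common type over $\emptyset$. In that type the set has infinitely many convex components, which is impossible. The same argument applies with the variables exchanged.

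Choose $x,x^*\in X\cap r$ and $y_0\in Y$ so that the class of each is nonalgebraic over $C$ and the other two. Let $\q$ be a $Cy_0$-definable type in $Y$ lying just $\prec$-above the class of $y_0$. Apply Lemma~\ref{definable} to $\q$ and $Cy_0xx^*$. We obtain a set $B$ and $y\models\q|B$ with a definable border $\mathfrak e$ over $B$.

By $(R_1)$, the $\sim_B$-class of $y$ is invariant over $y$ and one element of $B$. Exchanging $x$ and $x^*$ if necessary, we may assume this element is not $x$. So $\mathfrak e$ is definable over $A=(B\setminus\{x\})\cup\{y\}$. Since $\q$ is $Cy_0$-invariant, there is $x^+\succ x$ with $x^+\equiv_Ax$ and $y\models\q|Bx^+$.

For $w\succ y_0$ and $u\in X$, put $S_w(u)=\{u'\in X:f(u',y_0)\subseteq f(u,w)\}$. This set increases with both $u$ and $w$. Neither of $x,y_0$ is bad for the other, so:
\begin{itemize}
\item[(a)] if $u\equiv_{Cy_0}x$ and $u'\succ u$, then $\q(w)$ implies $u'\notin S_w(u)$;
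\item[(b)] for every $w\succ y_0$, the set $S_w(x)$ has points $\succ x$.
\end{itemize}
It follows that $S_{w_2}(S_{w_2}(x))\subseteq S_{w_1}(x)$ whenever $w_1\ll_Bw_2$. Indeed, by (b) and density, choose $x\prec x_1\prec x_2$ in $S_{w_1}(x)$ with $x_1\equiv_{Cy_0}x$. We may take $w_2$ to realize $\q$ over these points too. Now apply (a) to $x$ and to $x_1$.

Let $R(u)=\{u':(u'\in S_w(u))\in\mathfrak e(w)\}$, an $A$-definable family. Using a Morley pair in $\mathfrak e$, the inclusion above gives $R(R(x))\subseteq R(x)$. So for $x'\succeq x$ we have $R(x')=R(x)$ exactly when $x'\in R(x)$. Let $[x]$ be the class of $x$ in $\tp(x/A)$ under the relation $R(u)=R(u')$. By (b), it has points $\succ x$. By (a), it omits each $x'\succ x$ with $y\models\q|Bx'$, and in particular $x^+$.

It follows that $[x]$ is not $B$-invariant. So by $(R_1)$ it is invariant over $xy$. Let $F(\cdot,x,y)$ define it within $r$. For $w\models\q|x$, the formula $F(x',x,w)$ holds for all $x'\succ x$ in $X\cap r$ close enough to $x$. But for each fixed $x'\succ x$ in $X\cap r$, the type $\q(w)$ implies $\neg F(x',x,w)$.

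Take conjugates $\q_k$ of $\q$ over $Cx$ lying just above points $y_0\prec y_1\prec\cdots$. Realize them by $w_k$ over $Cx$ and all these points. Choose $x'\succ x$ in $X\cap r$ with $F(x',x,w_k)$ for every $k$. Then realize $\q_k$ by $w'_k$ over everything chosen. The formula $F(x',x,\cdot)$ alternates along $w'_0\prec w_0\prec w'_1\prec w_1\prec\cdots$, within one type over $\emptyset$. This is a contradiction.
\end{proof}

\subsection{Orthogonality in Ternary Theories}

\textbf{From here to the end of the section, $T$ is ternary.} This property is preserved by naming parameters.

\begin{lemma}\label{single}
If no element of $B$ cuts $h\in S_1(C)$, then $h$ is complete over $CB$.
\end{lemma}
\begin{proof}
Name $C$. By ternarity, it is enough to refute the case where neither $b$ nor $b'$ cuts $h$, but $h$ is not complete over $bb'$. Put $s=\tp(b)$ and $t_b=\tp(b'/b)$, and from now on let $b$ vary over $s$.

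For $y\models t_b$, write $x<_by$ if $x\models h_l|by$, and $y<_bx$ if $x\models h_r|by$. Fix $x\models h$. By Lemma~\ref{basic}(1), these conditions on $y$ define disjoint tails of $t_b$, on sides that do not depend on $x$. Let $\ll$ refer to $h_r$. If $x\ll_bx'$, then some $y$ has $x<_by<_bx'$, because all such pairs $(x,x')$ are conjugate. By Lemma~\ref{basic}(1) over $x$, some end $\s$ of $s$ has the property that $x\ll x'$ and $b\models\s|xx'$ imply $x\ll_bx'$.

Choose $x_0<\dots<x_5$ in $h$ with $x_{2k}\ll x_{2k+1}$, together with conjugates $P_1,P_2$ of the original pair, such that $x_{2k-1}\models h_l|P_k$ and $x_{2k}\models h_r|P_k$. Let $b$ realize $\s$ over all of these. For $k\le 2$ choose $y_k$ with $x_{2k}<_by_k<_bx_{2k+1}$. Then $y_1$ lies between $y_0$ and $y_2$.

Every realization $x$ of $h_r|P_1$ has $y_0<_bx$, whereas $x_2<_by_1$. So $y_0\not\equiv_{bP_1}y_1$. On the other hand, let $c\in P_1$. Then $x_0\equiv_cx_3$, and hence $x_0\equiv_{bc}x_3$ by invariance of $\s$. So some $y'\equiv_{bc}y_0$ has $x_3<_by'$. Since $y_1$ lies between $y_0$ and $y'$, we get $y_0\equiv_{bc}y_1$. By ternarity, $y_0\not\equiv_{P_1}y_1$. Likewise $y_1\not\equiv_{P_2}y_2$.

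Thus every $y\equiv_{P_1P_2}y_1$ lies between $y_0$ and $y_2$, and so has $x_0<_by<_bx_5$. We can choose such a $y$ with $b\models\s|x_0x_5y$. Invariance then gives $x_0\not\equiv_yx_5$. But $y\equiv b'$, and $b'$ does not cut $h$.
\end{proof}

\begin{lemma}\label{hereditary}
If $b$ does not cut $h\in S_1(C)$, then $b$ cuts no extension of $h$ to any $B\supseteq C$.
\end{lemma}
\begin{proof}
Let $x\equiv_Bx'$ realize $h$, and let $u\in B$. By ternarity it is enough to show that $x\equiv_{Cub}x'$. If $u$ does not cut $h$, use Lemma~\ref{single}. If it does, then by transitivity it does not cut $\tp(b/C)$. Neither does $x$. So $\tp(b/C)$ is complete over $Cux$, and $uxb\equiv_Cux'b$.
\end{proof}

\begin{lemma}\label{depth}
Let $\p$ be nonalgebraic and $C$-invariant, and let $(e,e')$ be Morley in $\p$ over $B\supseteq C$. Then $\p|Cee'$ is complete over $Bee'$.
\end{lemma}
\begin{proof}
Say $\p$ is a right end. Any $x\models\p|Cee'$ lies above $e'$, so it realizes $\p|Be$. If the lemma fails, ternarity gives $b\in B$ and a formula $\phi(b,e',x)\notin\p$, with other parameters in $C$, that is consistent with $\p|Cee'$.

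Build a sequence $(u_n)$ as follows. If $n=0$ or $n$ is odd, let $u_n\models\p|Cbu_{<n}$. For odd $n$, let $u_{n+1}$ satisfy $\phi(b,u_n,x)$ and lie in the smallest of the tails $\p|Cu_ku_n$, $k<n$. By ternarity, $(u_n)$ is Morley over $C$. But $\phi(b,u_n,u_{n+1})$ holds exactly for odd $n$, contrary to NIP.
\end{proof}

\begin{lemma}\label{inner}
If $h\in S_1(B)$ is inner and $\p$ is $\emptyset$-invariant, then $h$ is weakly orthogonal to $\p|B$.
\end{lemma}
\begin{proof}
Assume $\p$ is nonalgebraic. Choose $x_-<h<x_+$ realizing $h|\emptyset$, and a Morley pair $(e,e')$ in $\p$ over $Bx_-x_+$. By Lemma~\ref{depth}, no element of $Bx_-$ cuts $\p|ee'$. Each $x\models h$ has $x\equiv_{ee'}x_-$ by convexity, so it does not cut $\p|ee'$ either. By Lemma~\ref{single}, $\p|ee'\vdash\p|Bx$ for every $x\models h$. Hence a realization of $\p|ee'$ does not cut $h$.
\end{proof}

\subsection{Gaps in Ternary Theories Give Borel Completeness}

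\begin{lemma}\label{end}
A nonisolated type $t$ over a finite tuple $\bar d$ has an end whose restrictions to finite sets containing $\bar d$ are all nonisolated.
\end{lemma}
\begin{proof}
Suppose not. Then both ends of $t$ are definable, so the convex hull of $t$ is definable. Also some nonempty final segment of $t$ is definable. So for some $\theta\in t|\emptyset$ and $c\models t$, we have $\theta\cap[c,\infty)\cap\hat t\subseteq t$. By conjugation this holds for all $c\models t$. Then $t$ is the intersection of $\theta$ with the convex hull of $t$, and is isolated.
\end{proof}

\begin{lemma}\label{ternaryBC}
A ternary theory with a gap is Borel complete.
\end{lemma}
\begin{proof}
Let $\h$ be the end of a gap over $\bar d$ given by Lemma~\ref{end}. Let $(e,e')$ be Morley in $\h$ over $\bar d$, and put $\bar c=\bar dee'$ and $h=\h|\bar c$. Choose a countable model $N$ that contains $\bar c$ and omits $h$. Enumerate it starting with $\bar c$.

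For each entry of $N$, choose an end of its type over the preceding entries, taking $\h$ for $e$ and $e'$. Realizing the conjugates of these ends successively defines an $\emptyset$-invariant global extension of $\tp(N)$. Let $(N_i)_{i\in\Q}$ be a Morley sequence in it, with corresponding $\bar c_i$, $e_i$ and $h_i$. Reversing the order of $\C$ if necessary, assume $(e_i)$ is increasing. Then $e_j<h_i<e_k$ for $j<i<k$: the first inequality follows from Lemma~\ref{depth}, and the second holds because $h_i$ is inner.

For $j\ne i$, no element of $N_j$ cuts $h_i$. This is Lemma~\ref{depth} when $j<i$, and Lemma~\ref{inner} when $j>i$. If $i<j$, a realization of $h_j$ realizes an $\emptyset$-invariant type over $N_i$, so it does not cut $h_i$ either. By Lemma~\ref{single}, $h_i$ and $h_j$ are complete and weakly orthogonal over $\bar c_i\bar c_j$. By transitivity, \emph{each element of $\C$ cuts at most one $h_i$.}

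Say $y$ is \emph{attached to $i$} if it cuts some extension of $h_i$ to $N_i$. Then $y$ cuts $h_i$, by Lemma~\ref{hereditary}, so $i$ is unique. No element of any $N_j$ is attached to $i$, and every realization of $h_i$ is. Transitivity and Lemma~\ref{single} give:
\begin{itemize}
\item[$(\dagger)$] If $y$ is attached to $i$ and no element of $B$ is, then $\tp(y/N_i)$ is complete over $N_iB$.
\end{itemize}

Apply Lemma~\ref{hull} to $(N_i)$ and $h$, with $\mathcal S$ the class of all invariant types. For $L=L_K$, put
\[M_L=\{y\in M^*:y\text{ is attached to no }i\in L\}.\]
This is an elementary submodel of $M^*$. Indeed, suppose a formula over $M_L$ has a solution attached to $i\in L$. By $(\dagger)$ it is implied by a consistent formula over $N_i$, so it has a solution in $N_i\subseteq M_L$. The model $M_L$ omits $h_i$ for $i\in L$. The map $K\mapsto M_{L_K}$ is Borel, and the action of $G$ shows that it preserves isomorphism. We must recover $K$.

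Say two 1-types over finite subsets of $M_L$ \emph{touch} if they have extensions to $M_L$ that are not weakly orthogonal. By Lemma~\ref{single}, a type touches $h_i$, for $i\in L$, exactly when one of its realizations is attached to $i$.

\medskip\noindent\underline{Claim 1:} A conjugate $h'$ of $h$ over a tuple of $M_L$, if omitted in $M_L$, touches exactly one $h_i$ with $i\in L$.

\smallskip
Some $y\in M^*$ realizes $h'$, and it is attached to some $i\in L$. Suppose $y'\models h'$ is attached to $k\ne i$. Let $r_j$ be the conjugate of $\tp(y/N_i)$ over $N_j$. The types $r_j$ are pairwise disjoint and convex in $\tp(y)$, so they move monotonically with $j$. For $j\ne k$ they are disjoint from $\tp(y'/N_k)$, and their position relative to it depends only on whether $j<k$. So for some $j\notin L$ near $i$, the type $r_j$ lies between $y$ and $y'$. If $g\in G$ takes $i$ to $j$, then $gy$ realizes $h'$ and belongs to $M_L$. This contradiction proves the claim.

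\medskip
Put $B=\{e_{-3},e_{-2},e_2,e_3\}$ and $B'=\{e_j:|j|>1\}$.

\medskip\noindent\underline{Claim 2:} Let $y$ be attached to $i\in(-1,1)$. There is a formula over $B'$, depending only on $\tp(y/B)$, which defines an initial segment $S(y)$ containing $e_j$ for $-1<j<i$ and not for $i<j<1$.

\smallskip
By $(\dagger)$, the type over $y$ of an increasing tuple of points $e_j$, $j\ne i$, depends only on the positions of the indices relative to $i$. By ternarity, $\tp(y/B)$ therefore determines $\tp(y/B')$ among the points under consideration.

The type $s=\tp(e_0/B')$ contains all realizations of $h_i$. Some extension of $h_i$ to $N_i$ is cut by $y$, and it is complete over $N_iB'$. By Lemma~\ref{hereditary}, $y$ cuts $s$. Choose a $B'y$-definable initial segment $S(y)$ that splits $s$, by a formula depending only on $\tp(y/B')$. If $e_j\in S(y)$ for some $j\in(i,1)$, then the same holds for $j$ slightly above $1$, and so $s\subseteq S(y)$. The other side is symmetric. This proves the claim.

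\medskip
Now let $L'=L_{K'}$, and let $\sigma:M_L\to M_{L'}$ be an isomorphism, extended to $\C$. Touching is symmetric and is preserved by $\sigma$. So Claim~1, applied in both models, gives a bijection $\pi:L\to L'$ such that $\sigma h_i$ touches $h_{\pi(i)}$. For each $i\in L$, choose $y_i$ attached to $i$ with $\sigma y_i\models h_{\pi(i)}$.

Suppose $F$ supports a finite set $D\subseteq M^*$. If $j\notin F$, no element of $D$ cuts $h_j$, since by symmetry it would cut two of these types. By Lemma~\ref{single}, for distinct $j,j'\notin F$, the set $h_j(x)\cup h_{j'}(x')$ determines the type of $(x,x')$ over $D$. That type depends only on the order type of $(j,j')$ over $F$.

Taking $D=\sigma B$, we see that the $y_i$ have only finitely many types over $B$. Let $B_1\supseteq B$ be finite and contain the parameters of the corresponding formulas from Claim~2. For $i\ne k$, we have $i<k$ exactly when the segment belonging to $y_i$ is contained in the one belonging to $y_k$. So $\tp(y_iy_k/B_1)$ decides whether $i<k$.

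Finally take $D=\sigma B_1$. Outside a finite set $F$, whether $i<k$ depends only on the order type of $(\pi(i),\pi(k))$ over $F$. Hence $L$ is assembled from $L'$, and $K\cong K'$ by Lemma~\ref{coding}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Corollaries and Counterexamples}\label{examples}

\subsection{One Parameter}

By Silver's theorem, a smooth relation is Borel equivalent to equality on a countable set or on the reals. So Theorem~\ref{main} gives a complete list.

\begin{cor}
Let $T$ be weakly quasi-o-minimal and satisfy $(R_1)$; for instance, let $T$ be ternary. Then $(\Mod(T),\cong)$ is Borel complete, or is Borel equivalent to equality on a countable set, to $F_1$, or to $F_2$. In particular $T$ satisfies Vaught's conjecture.
\end{cor}

\subsection{Two Parameters}

A four-place relation can compare distances in different ultrametric spaces. A least distance above a cut then singles out one of the spaces, and so acts as a constant. Infinitely many such constants determine new cuts, and the process can be repeated.

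Fix an infinite countable ordinal $\alpha$. A \emph{frame} consists of:
\begin{itemize}
\item disjoint nonempty linear orders $\Gamma_\beta$ without endpoints, for $\beta\le\alpha$, with subsets $Y_\beta\subseteq\Gamma_\beta$;
\item colourings $\chi:\Gamma_\beta\setminus Y_\beta\to\bigcup_{\gamma>\beta}Y_\gamma$;
\item an increasing sequence $(c_\xi)_{\xi<\omega^2}$ in $Y_0$.
\end{itemize}
We require that between any two points of $\Gamma_\beta$ there are points of $Y_\beta$ and points of every colour in $\bigcup_{\gamma>\beta}Y_\gamma$.

For $\beta<\gamma$ and $y\in Y_\gamma$, consider the finitely supported functions from $\Gamma_\beta\cap\chi^{-1}(y)$ to $\Q$. Let $d(x,x')$ be the largest point at which two such functions differ, and order them by their values there. Let $X_{\beta\gamma}$ be the ordered sum of these spaces over $y\in Y_\gamma$, with projection $\pi$ to $Y_\gamma$.

The structure associated with the frame is the ordered sum of all the $Y_\beta$ and $X_{\beta\gamma}$. The summands come in a fixed order of type $\omega$, with $Y_\beta$ and $Y_\gamma$ before $X_{\beta\gamma}$. The language has the order and a predicate for each summand. It also has a relation $s\le s'$ for any two expressions of the forms $v$, $\pi(v)$, $d(v,v')$, $c_\xi$ whose variables range over specified summands and whose values lie in the same $\Gamma_\beta$. The set $\Gamma_\beta\setminus Y_\beta$ is not part of the universe. Let $T_\alpha$ be the theory of this structure.

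\begin{lemma}\label{theory}
$T_\alpha$ does not depend on the frame. It is small, $4$-ary and weakly o-minimal.
\end{lemma}
\begin{proof}
Every model determines a frame, consisting of the $Y_\beta$ and the distances. Each fibre of $\pi$ satisfies $d(x,x'')=\max(d(x,x'),d(x',x''))$ for $x<x'<x''$. For each radius of the appropriate colour, the open balls within a closed ball of that radius are densely ordered without endpoints.

Given an isomorphism between the frames of two countable models, any compatible finite partial isomorphism extends to all the $X_{\beta\gamma}$ by back-and-forth. To add a point, take its least distance to the points already treated in its fibre, if there are any. Then choose an unused open ball of the corresponding radius in the correct position.

Now restrict the language to an initial finite set of summands and finitely many $c_\xi$. The remaining points form a dense order without endpoints. By density of the colours, any finite partial isomorphism between the restricted frames, with domain closed under $\chi$, extends to an isomorphism. So these reducts are $\aleph_0$-categorical, do not depend on the frame, and eliminate quantifiers. Hence $T_\alpha$ does not depend on the frame and eliminates quantifiers.

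Its relations have at most four places. Each defines a finite union of convex sets in any one variable, since balls are convex and $\pi$ is monotone. There are countably many quantifier-free types, since $\omega^2$ has countably many cuts.
\end{proof}

In any frame, define sets $C_\beta\subseteq Y_\beta$ by recursion, starting with $C_0=\{c_\xi:\xi<\omega^2\}$. A \emph{cell} of $\Gamma_\beta$ is a maximal convex set disjoint from $C_\beta$. A point is \emph{special} if it is the first or last point of its cell. For $\gamma>0$, let $C_\gamma$ be the set of points of $Y_\gamma$ that are colours of special points.

\begin{lemma}\label{borel}
$(\Mod(T_\alpha),\cong)$ is Borel.
\end{lemma}
\begin{proof}
For each $\beta$, the notions just introduced are defined by $L_{\omega_1\omega}$-formulas that do not depend on the model. We claim that there is $\rho_\beta<\omega_1$ with the following property in every model: two points of $\Gamma_\beta$ satisfying the same formulas of rank $\rho_\beta$ are equal, or are nonspecial points of one cell.

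By induction, the special points at lower levels are distinguished from all other points at a bounded rank. So are their colours, and hence the points of $C_\beta$; for $\beta=0$ these are named. Comparison with the points of $C_\beta$ identifies the cell of a point, and a fixed formula says whether it is first or last there. This proves the claim.

Suppose two tuples of a countable model agree up to a limit rank above all the $\rho_\beta$. They induce a finite partial automorphism of the frame. Extend it by back-and-forth to an automorphism that preserves every cell and fixes the special points and each $C_\beta$ pointwise. To add a point, first add its colour, and then use density within its cell.

As in Lemma~\ref{theory}, this lifts to the $X_{\beta\gamma}$. The points in no summand form a dense order, possibly empty, with no last point and no further structure, and the tuples agree about its first point. So the tuples are automorphic. Thus the Scott ranks are bounded.
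\end{proof}

\begin{lemma}\label{many}
$T_\alpha$ has at least $2^{\aleph_\alpha}$ models up to back-and-forth equivalence.
\end{lemma}
\begin{proof}
Let $Z_0=C_0\cup S_0$, where $C_0$ consists of the $c_\xi$, and $S_0$ has one point just before each $c_\xi$ with $\xi$ a nonzero limit. For $\gamma>0$, choose a linear order $Z_\gamma=C_\gamma\sqcup S_\gamma$ without endpoints, with a point of $C_\gamma$ between any two points, such that
\[|C_\gamma|=\sum_{\beta<\gamma}\aleph_\beta,\qquad|S_\gamma|=\aleph_\gamma.\]
Here we use the standard fact that for each infinite $\mu$, some dense order of size $\mu^+$ has a dense subset of size $\mu$.

Form $\Gamma_\beta$ by inserting a sufficiently large dense order without endpoints on each side of each point of $C_\beta$. Put $C_\beta$ into $Y_\beta$, and $S_\alpha$ into $Y_\alpha$. Make $Y_\beta$ and every permitted colour dense in the inserted intervals. Colour the points of $\bigcup_{\beta<\alpha}S_\beta$ so that their colours are exactly the points of $\bigcup_{\gamma>0}C_\gamma$; the cardinalities allow this. In the resulting frame, the special points of $\Gamma_\beta$ are those of $S_\beta$, and $C_\beta$ has its earlier meaning.

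For $U\subseteq S_\alpha$, delete $S_\alpha\setminus U$ and all points coloured by its members. This leaves a frame. Consider an isomorphism between the frames for $U$ and $U'$, in any forcing extension. It fixes $C_0$ pointwise. If it fixes $C_\beta$, then it fixes the special points of $\Gamma_\beta$, and hence their colours. By induction $U=U'$. So the associated models are pairwise not back-and-forth equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\alpha=\delta+\omega$. By Lemmas~\ref{theory} and \ref{borel}, it remains to show that $(\Mod(T_\alpha),\cong)$ does not reduce to $F_\delta$. Suppose it does, and let the real $r$ code a reduction and an enumeration of $\alpha$. By Shoenfield absoluteness the reduction works in $L[r]$, where GCH holds. There Lemma~\ref{many} gives
\[\aleph_{\alpha+1}\le\|T_\alpha\|\le\|F_\delta\|\le\aleph_{\delta+1},\]
a contradiction. Each $T_\alpha$ reduces to some level of the tower, so these theories realize uncountably many degrees. They satisfy $(R_2)$ by Lemma~\ref{classes}.
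\end{proof}

\end{document}
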